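\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title[Strong maximum principle with arbitrary measures]{Strong maximum principle for Monge-Amp\`ere type equations with arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

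\begin{document}

\begin{abstract}
We study ordered generalized solutions of $H(x,u,\nabla u)\det D^2u=\mu$, where $\mu$ is an arbitrary Radon measure and $H$ is locally bounded between positive constants, Lipschitz in $(x,u)$ and only measurable in $\nabla u$. Two such solutions that touch at a strictly convex point must agree near that point. This removes every assumption on the measure from the strong maximum principle of Jian and Tu, and answers their question on the optimal transport equation with bounded measurable densities. When $H$ is continuous the conclusion holds at all extreme points, and an example shows that this is false for measurable $H$. We also prove a Harnack inequality for the difference of two solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, two ordered solutions of a uniformly elliptic equation that touch at an interior point are identical. For the Monge-Amp\`ere equation $\det D^2u=f$ this theorem is not available unless $f$ is regular and positive, since otherwise the linearized operator may degenerate even at points of strict convexity.

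Let $\Omega\subset\R^n$, $n\ge2$, be open and connected. We call $u:\Omega\to\R$ convex if it is convex on every ball in $\Omega$. Let $\Sigma_u$ be the union of the nontrivial closed segments on which $u$ is affine, and let $\tilde\Sigma_u\subset\Sigma_u$ be the union of the open ones. Points outside $\Sigma_u$ are the \emph{strictly convex points} of $u$, and points outside $\tilde\Sigma_u$ are its \emph{extreme points}.

Jian and Tu \cite[Theorem 1.2]{JT} proved that two distinct Aleksandrov solutions $u\ge v$ of $\det D^2u=f$, with $0<\lambda\le f\le\Lambda$, can touch only on $\Sigma_u\cap\Sigma_v$. They extended this to
\begin{equation}\label{eq:JT}
\det D^2u=f(x)\,\frac{F(x,u)}{G(\nabla u,\;x\cdot\nabla u-u)}
\end{equation}
with positive Lipschitz $F$ and $G$, and obtained a version for densities $f$ comparable to sums of powers of polynomials \cite[Theorems 1.4, 1.5, 1.7]{JT}. Their barriers are affine deformations of $v$. The method therefore compares the values of $f$ at different points, and it also uses the doubling condition for $f\,dx$ and the Lipschitz continuity of $G$. They left open \cite[Remark 3.6]{JT} the case of the optimal transport equation
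\begin{equation}\label{eq:OT}
\det D^2u=\frac{f(x)}{g(\nabla u)},\qquad 0<\lambda\le f,g\le\Lambda,\quad f,g\text{ measurable}.
\end{equation}
Later, Jin, Tu and Xiong \cite{JTX} used \cite{JT} to obtain a strong maximum principle at the free boundary of a Monge-Amp\`ere obstacle problem. Lu \cite{Lu} showed that, without the ordering $u\ge v$, two distinct solutions with the same bounded positive density can agree on an open set if $n\ge3$, but not if $n=2$.

In this paper we consider the equation $H(x,u,\nabla u)\det D^2u=\mu$, where $\mu\ge0$ is any Radon measure. We assume that $H$ is a Borel function, and that on each compact subset of $\Omega\times\R\times\R^n$ there are constants $\lambda,\Lambda,L$ with
\begin{equation}\label{eq:H}
0<\lambda\le H\le\Lambda,\qquad |H(x,z,p)-H(x',z',p)|\le L\big(|x-x'|+|z-z'|\big).
\end{equation}
No continuity in $p$ is required. Generalized solutions are defined in the manner of Aleksandrov and Bakelman \cite{Ba}.

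\begin{Definition}
Let $u$ be convex and let $B\Subset\Omega$ be a ball. For almost every $p$, the function $u(x)-p\cdot x$ has a unique minimum point $x_u(p)$ in $\overline B$. For Borel sets $E\subset B$ put
\[
\M_Hu(E)=\int_{\partial u(E)}H\big(x_u(p),u(x_u(p)),p\big)\,dp .
\]
This defines a Radon measure on $\Omega$, and $u$ is a generalized solution if $\M_Hu=\mu$.
\end{Definition}

For $H\equiv1$ this is the Monge-Amp\`ere measure $\M u$. If $u\in C^1$, or if $\M u$ is absolutely continuous, then $\M_Hu=H(x,u,\nabla u)\M u$. Thus \eqref{eq:JT} corresponds to $H=G(p,x\cdot p-z)/F(x,z)$, and \eqref{eq:OT} to $H=g(p)$. We compare a supersolution and a subsolution, so that $\mu$ disappears from the hypotheses:
\begin{equation}\label{eq:uv}
u,v\text{ are convex},\qquad u\ge v,\qquad \M_Hu\le\M_Hv\quad\text{in }\Omega .
\end{equation}

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:H} and \eqref{eq:uv}. If $u(x_0)=v(x_0)$ at a point $x_0\notin\Sigma_u\cap\Sigma_v$, then $u\equiv v$ in a neighborhood of $x_0$. In particular, on each connected component of $\Omega\setminus(\Sigma_u\cap\Sigma_v)$ either $u\equiv v$ or $u>v$.
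\end{Theorem}

The measures may have atoms or other singular parts, and they may vanish to any order. Neither function has to be differentiable at $x_0$. A lower bound on the measure makes the conclusion global.

\begin{Corollary}\label{cor:global}
Assume \eqref{eq:H} and \eqref{eq:uv}, and suppose that on each ball $B\Subset\Omega$ we have $\M v\ge c_B\,dx$ for some $c_B>0$. Then either $u\equiv v$ in $\Omega$, or $\{u=v\}\subset\Sigma_u\cap\Sigma_v$.
\end{Corollary}

These statements contain Theorems 1.2, 1.4, 1.5 and 1.7 of \cite{JT}, and they settle the problem for \eqref{eq:OT}. For continuous $H$, and so for $\det D^2u=\mu$ and for \eqref{eq:JT}, the exceptional set is smaller.

\begin{Theorem}\label{thm:extreme}
If in addition $H$ is continuous, then Theorem \ref{thm:main} and Corollary \ref{cor:global} hold with $\tilde\Sigma_u\cap\tilde\Sigma_v$ in place of $\Sigma_u\cap\Sigma_v$.
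\end{Theorem}

For pairs satisfying \eqref{eq:uv}, these results are sharp in three respects.
\begin{itemize}
\item The set $\tilde\Sigma_u\cap\tilde\Sigma_v$ must be excluded, as $u=2x_1^2$ and $v=x_1^2$ show. See \cite[Theorem 1.1]{JT} for positive densities.
\item Theorem \ref{thm:extreme} is false for measurable $H=g(p)$ with $\lambda\le g\le\Lambda$ (Example \ref{ex:extreme}).
\item Although $\mu$ may degenerate, $H$ may not. Theorem \ref{thm:main} fails for a continuous $H=g(p)$ that vanishes only on a hyperplane, and only to finite order (Example \ref{ex:deg}).
\end{itemize}

If the modulus of convexity is of power type, Theorem \ref{thm:main} has a quantitative form.

\begin{Theorem}\label{thm:harnack}
Let $u\ge v$ be convex and $L$-Lipschitz in $B_2$, with $\M_Hu=\M_Hv$. Let $\lambda,\Lambda,L$ be constants for \eqref{eq:H} on $\overline B_1\times[\inf v-1,\sup u+1]\times\overline B_{L+1}$. Suppose that, for some $a>0$ and $\beta\ge2$, the function $\Phi=u+v$ satisfies
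\begin{equation}\label{eq:modulus}
\Phi(x)\ge\Phi(y)+p\cdot(x-y)+a|x-y|^\beta\qquad\text{for }x,y\in B_1,\ p\in\partial\Phi(y).
\end{equation}
Then
\[
\sup_{B_{1/2}}(u-v)\le C\inf_{B_{1/2}}(u-v),\qquad C=C(n,\lambda,\Lambda,L,a,\beta).
\]
\end{Theorem}

Condition \eqref{eq:modulus} holds as soon as $u$ or $v$ satisfies it. By Caffarelli's theory \cite{C} (see also \cite[Chapter 4]{F}), it holds locally for strictly convex solutions of \eqref{eq:OT}.

The proofs use Moser's method \cite{Mos} instead of barriers. The difference $w=u-v$ is a supersolution of an equation in divergence form; for this form of the linearization see Loeper \cite{Lo}. Its coefficients are an average of weighted cofactor matrices. As noted in \cite{CGLWZ}, such an average need not be the cofactor matrix of a potential with the original determinant bounds, so the Harnack inequalities of Caffarelli and Guti\'errez \cite{CG} and Maldonado \cite{Ma1} do not apply directly. We use only that the average is comparable to $\cof D^2(u+v)$, and we work with the measure $\M(u+v)$, about which we assume nothing.

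Sobolev and Poincar\'e inequalities for cofactor matrices were proved under doubling type conditions by Tian and Wang \cite{TW} and Maldonado \cite{Ma2,Ma3}. Klartag \cite{K} obtained Poincar\'e inequalities for Hessian metrics under other convexity conditions. We need weaker inequalities, valid for every convex function, and we get them by carrying out classical arguments in the gradient variables. The main difficulty is the lack of good cutoff functions. We build them from several layers, an idea taken from Andres and Barlow \cite{AB}, and give each layer a logarithmic profile. Finitely many steps of the iteration then suffice, because $\{w\le\e\}$ has $\M(u+v)$-measure at least $c\e^n$ near the touching point.

Section \ref{s:pre} contains the functional inequalities. In Section \ref{s:diff} we derive the energy estimate for $w$, and show that on a section either $w$ vanishes or a negative power of $w$ is integrable. Theorem \ref{thm:main} and Corollary \ref{cor:global} are proved in Section \ref{s:strict}, Theorem \ref{thm:extreme} in Section \ref{s:ext}, and Theorem \ref{thm:harnack} in Section \ref{s:har}. The examples are in Appendix \ref{s:ex}.

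\section{Preliminaries}\label{s:pre}

We write $\kappa=n/(n-1)$, and $|e|_A^2=Ae\cdot e$ for a positive definite matrix $A$. In this section $B$ is an open ball and $\Phi$ is convex in a neighborhood of $\overline B$. An \emph{internal section} of $\Phi$ is a nonempty set $S=\{x\in B:\Phi(x)<\ell(x)\}\Subset B$, where $\ell$ is affine.

\begin{Lemma}\label{lem:sec}
Let $S=\{\Phi<\ell\}$ be an internal section.
\begin{enumerate}
\item[(i)] $\partial\Phi(S)$ contains the open ball with center $\nabla\ell$ and radius $\max(\ell-\Phi)/\diam S$.
\item[(ii)] If $\ell_x$ is a supporting function of $\Phi$ at $x\in S$ and $0<\theta\le1$, then $\{\Phi<\theta\ell+(1-\theta)\ell_x\}$ is an internal section that contains $x$ and is contained in $S$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] If $x_0\notin\tilde\Sigma_\Phi$, every ball $B_r(x_0)\Subset B$ contains an internal section that contains $x_0$.
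\end{enumerate}
\end{Lemma}

\begin{proof}
For $p$ in the ball of (i), the minimum of $\Phi-p\cdot x$ over $\overline S$ is not attained on $\partial S$. Part (ii) follows from $\Phi\ge\ell_x$.

For (iii), let $\Psi$ be the convex envelope in $\overline B_r(x_0)$ of the boundary values of $\Phi$. Write $x_0=\sum\theta_ix_i$ and $\Psi(x_0)=\sum\theta_i\Phi(x_i)$, with $x_i\in\partial B_r(x_0)$, $\theta_i>0$ and $\sum\theta_i=1$. If $\Psi(x_0)=\Phi(x_0)$, then $\Phi$ is affine on the convex hull of the $x_i$, and $x_0\in\tilde\Sigma_\Phi$. So $\Psi(x_0)>\Phi(x_0)$. Take for $\ell$ a supporting function of $\Psi$ at $x_0$, minus a small constant.
\end{proof}

In the rest of this section $\Phi$ is smooth and $D^2\Phi>0$. Put
\[
U=\cof D^2\Phi,\qquad d\m=\det D^2\Phi\,dx ,
\]
and recall that $U$ is divergence free. Through $p=\nabla\Phi(x)$ we regard functions of $x$ as functions of $p$, and then $d\m=dp$. Let $\Gamma(\xi)=(D^2\Phi)^{-1}\nabla\xi\cdot\nabla\xi$, so that $\Gamma(\xi)\,dp=|\nabla\xi|_U^2\,dx$. Along a line $p(t)=p_0+te$ we have $\dot x=(D^2\Phi)^{-1}e$, and the Cauchy--Schwarz inequality gives
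\begin{equation}\label{eq:line}
\Big|\frac{d\xi}{dt}\Big|^2\le\Gamma(\xi)\,\frac{d}{dt}(e\cdot x).
\end{equation}

\begin{Lemma}
If $\zeta$ is Lipschitz with compact support in $B$, then
\begin{align}
\Big(\int|\zeta|^{2\kappa}d\m\Big)^{1/\kappa}&\le\diam B\int|\nabla\zeta|_U^2\,dx,\label{eq:sob}\\
\int\zeta^2\tr U\,dx&\le4(\diam\operatorname{supp}\zeta)^2\int|\nabla\zeta|_U^2\,dx .\label{eq:trace}
\end{align}
\end{Lemma}

\begin{proof}
We may assume that $\zeta$ is smooth. Extend it by zero for $p\notin\nabla\Phi(B)$. On a segment in $\nabla\Phi(B)$ parallel to $e_i$, the function $x_i$ is monotone and its oscillation is at most $\diam B$. By \eqref{eq:line},
\[
\zeta(p)^2\le\diam B\int_\R\Gamma(\zeta)\,dp_i,\qquad i=1,\dots,n.
\]
Multiply these inequalities, take the power $1/(n-1)$ and integrate, as in Gagliardo's proof of the Sobolev inequality \cite[Theorem 7.10]{GT}. This gives \eqref{eq:sob}.

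For \eqref{eq:trace}, fix $y\in\operatorname{supp}\zeta$ and write $\tr U=\dv(U(x-y))$. Integrate by parts and use $|x-y|_U^2\le|x-y|^2\tr U$.
\end{proof}

\begin{Lemma}\label{lem:poin}
Let $S=\{\Phi<\ell\}$ be an internal section, $\psi=(\ell-\Phi)_+$ and $h=\max\psi$. Let $d=\diam B$, and suppose that $|\nabla\psi|\le R$. Then for every smooth $\xi$,
\begin{align}
\int\xi^2|\nabla\psi|_U^2\,dx&\le4\int\psi^2|\nabla\xi|_U^2\,dx+2n\int\psi\,\xi^2\,d\m,\label{eq:hardy}\\
\inf_{c\in\R}\int\psi\,(\xi-c)^2\,d\m&\le C(n)\Big(\frac{Rd}h\Big)^{n+1}\int\psi^2|\nabla\xi|_U^2\,dx.\label{eq:poin}
\end{align}
\end{Lemma}

\begin{proof}
In $S$ we have $-\dv(U\nabla\psi)=n\det D^2\Phi$. Testing with $\psi\xi^2$ gives \eqref{eq:hardy}.

For \eqref{eq:poin} we may assume $\ell=0$. Write $\Gamma=\Gamma(\xi)$. By Lemma \ref{lem:sec}(i) and (ii), the set $P=\nabla\Phi(S)$ is star-shaped about $0$. By (i) applied to $\{\Phi<-h/2\}$, it contains $P_0=\{|p|<h/(2d)\}$, and $\psi\ge h/2$ on $P_0$. For $p,p'\in P_0$, \eqref{eq:line} gives
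\[
|\xi(p)-\xi(p')|^2\le h\int_0^1\Gamma\big(tp+(1-t)p'\big)\,dt .
\]
Integrate over $P_0\times P_0$, first in $p$ if $t\ge1/2$ and first in $p'$ otherwise. If $c$ is the mean of $\xi$ on $P_0$, we get
\begin{equation}\label{eq:p1}
\int_{P_0}(\xi-c)^2dp\le2^nh\int_{P_0}\Gamma\,dp\le\frac{2^{n+2}}h\int_P\psi^2\Gamma\,dp .
\end{equation}
Let $\tau=h/(2dR)\le1/2$, so that $\tau P\subset\overline{P_0}$. Along the ray $t\mapsto tp$, with $p\in P$, we have $\frac{d\psi}{dt}=-t\frac d{dt}(p\cdot x)$. Hence
\[
\int_\tau^1\psi^{-2}\frac d{dt}(p\cdot x)\,dt\le\frac1{\tau\psi(p)},
\]
and \eqref{eq:line} yields
\[
\psi(p)\,|\xi(p)-\xi(\tau p)|^2\le\frac1\tau\int_\tau^1(\psi^2\Gamma)(tp)\,dt .
\]
Integrating over $P$, we find
\[
\int_P\psi(\xi-c)^2dp\le2\tau^{-n-1}\int_P\psi^2\Gamma\,dp+2h\tau^{-n}\int_{P_0}(\xi-c)^2dp .
\]
Together with \eqref{eq:p1}, this proves \eqref{eq:poin}.
\end{proof}

\section{The Difference of Two Generalized Solutions}\label{s:diff}

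In Sections \ref{s:diff}--\ref{s:har} we assume \eqref{eq:H} and \eqref{eq:uv}, and we set
\[
w=u-v,\qquad\Phi=u+v,\qquad\m=\M\Phi .
\]
If $\Phi$ is affine on a segment, so are $u$ and $v$. Hence $\Sigma_\Phi\subset\Sigma_u\cap\Sigma_v$ and $\tilde\Sigma_\Phi\subset\tilde\Sigma_u\cap\tilde\Sigma_v$.

Fix a ball $B\Subset\Omega$ of radius at most $1$. Choose $\lambda,\Lambda,L$ so that $u,v$ are $L$-Lipschitz near $\overline B$ and \eqref{eq:H} holds on $\overline B\times[\inf_Bv-1,\sup_Bu+1]\times\overline B_{L+1}$. Constants depending only on $n,\lambda,\Lambda,L$ are called universal. Unless stated otherwise, $c$ and $C$ are universal.

Let $u_k,v_k$ be obtained by mollifying $u,v$ at scale $1/k$ with the same nonnegative kernel and adding $|x|^2/k$. Then $w_k=u_k-v_k\ge0$. Put $\Phi_k=u_k+v_k$ and $\m_k=\M\Phi_k$. For $\zeta\in C_c(B)$ we have
\begin{equation}\label{eq:push}
\int\zeta\,d\M_Hu=\int_{\R^n}\zeta(x_u(p))\,H\big(x_u(p),u(x_u(p)),p\big)\,dp .
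\end{equation}
Also $x_{u_k}(p)\to x_u(p)$ for almost every $p$. Since $H$ is continuous in $(x,z)$, dominated convergence shows that $\M_Hu_k\to\M_Hu$ weakly in $B$. In the same way $\M_Hv_k\to\M_Hv$ and $\m_k\to\m$, and the inequality $\M u_k\le\m_k$ gives $\M u\le\m$.

Call a sequence $\zeta_k\ge0$ \emph{admissible} if it is uniformly Lipschitz and supported in a fixed compact subset of $B$. By the Arzel\`a--Ascoli theorem, every admissible sequence satisfies
\begin{equation}\label{eq:weak}
\int\zeta_k\,d(\M_Hu_k-\M_Hv_k)\le o(1)\qquad\text{as }k\to\infty.
\end{equation}
If $\M_Hu=\M_Hv$, the left side tends to zero.

\medskip
\noindent\textbf{Convention.} All computations involving derivatives are made for the $k$-th approximation, with $k$ large and with the index suppressed. The symbol $o(1)$ refers to $k\to\infty$ with the other parameters fixed.
\medskip

With this convention let $u_t=v+tw$, $U_t=\cof D^2u_t$, $U=\cof D^2\Phi$, and
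\[
A=\int_0^1H(x,u_t,\nabla u_t)\,U_t\,dt .
\]
We have $\min\{t,1-t\}D^2\Phi\le D^2u_t\le D^2\Phi$. The cofactor map is monotone on positive matrices, since $(\cof Q)e\cdot e$ is the determinant of the form $Q$ restricted to $e^\perp$ when $|e|=1$. Therefore
\begin{equation}\label{eq:comp}
U_t\le U,\qquad cU\le A\le\Lambda U .
\end{equation}
Since $x+\nabla\Phi$ is injective and its image has bounded diameter, we also have
\begin{equation}\label{eq:mass}
\m(B)+\int_B\tr U\,dx\le\int_B\det(I+D^2\Phi)\,dx\le C .
\end{equation}

\begin{Lemma}\label{lem:lin}
For the smooth approximations and every Lipschitz $\zeta\ge0$ with compact support in $B$,
\[
\Big|\int\zeta\,d(\M_Hu-\M_Hv)+\int A\nabla w\cdot\nabla\zeta\,dx\Big|
\le C\int\zeta\,(\tr U)^{1/2}|\nabla w|_U\,dx+C\int\zeta w\,d\m .
\]
\end{Lemma}

\begin{proof}
We may assume that $\zeta$ is smooth. Fix $|p|\le L+1$. By uniform convexity, $x_t=x_{u_t}(p)$ is Lipschitz in $t$. Whenever $x_t\in B$ we have $\nabla u_t(x_t)=p$, and so
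\[
\dot x_t=-(D^2u_t)^{-1}\nabla w,\qquad\frac d{dt}u_t(x_t)=w+p\cdot\dot x_t .
\]
Because $p$ is fixed, \eqref{eq:H} shows that $H_t=H(x_t,u_t(x_t),p)$ is Lipschitz in $t$, and that for almost every $t$
\[
\Big|\frac d{dt}\big(\zeta(x_t)H_t\big)-H_t\nabla\zeta(x_t)\cdot\dot x_t\Big|\le C\zeta(x_t)\big(|\dot x_t|+w(x_t)\big).
\]
Integrate in $t$ and $p$, use \eqref{eq:push}, and for each $t$ substitute $p=\nabla u_t(x)$. The lemma follows, since $|U_t\nabla w|\le(\tr U)^{1/2}|\nabla w|_U$ and $\det D^2u_t\le\det D^2\Phi$.
\end{proof}

We call an exponent $s\ne0$ \emph{allowed} if $s<1$, or if $s>1$ and $\M_Hu=\M_Hv$.

\begin{Lemma}\label{lem:cac}
Let $s$ be allowed, $\e>0$ and $\xi=(w+\e)^{s/2}$. Let $\eta$ be an admissible sequence whose supports have diameter at most $d$. Put
\[
X^2=\int\eta^2|\nabla\xi|_A^2\,dx,\qquad Y^2=\int\xi^2|\nabla\eta|_A^2\,dx .
\]
Then
\begin{equation}\label{eq:cac}
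\frac{|1-s|}{|s|}X^2\le XY+Cd\,X(X+Y)+C|s|\int\eta^2\xi^2\,d\m+o(1).
\end{equation}
\end{Lemma}

\begin{proof}
Take $\zeta=\eta^2(w+\e)^{s-1}$ in Lemma \ref{lem:lin}. Then
\[
\int A\nabla w\cdot\nabla\zeta\,dx=\frac{4(s-1)}{s^2}X^2+\frac4s\int\eta\xi\,A\nabla\xi\cdot\nabla\eta\,dx ,
\]
and $\zeta w\le\eta^2\xi^2$. By \eqref{eq:comp}, and \eqref{eq:trace} applied to $\eta\xi$,
\[
\int\zeta(\tr U)^{1/2}|\nabla w|_U\,dx=\frac2{|s|}\int\eta^2\xi(\tr U)^{1/2}|\nabla\xi|_U\,dx\le\frac{Cd}{|s|}X(X+Y).
\]
Now use \eqref{eq:weak} and multiply by $|s|/4$.
\end{proof}

The next two statements concern the original functions.

\begin{Proposition}\label{prop:dich}
Let $S=\{\Phi<\ell\}$ be an internal section, let $\psi=(\ell-\Phi)_+$, and suppose that $\max\psi\ge h>0$. There is $s_0\in(0,1/2]$, depending only on $h$ and universal constants, such that for $0<s\le s_0$ and $\e>0$,
\begin{equation}\label{eq:cross}
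\int\psi\,(w+\e)^s\,d\m\cdot\int\psi\,(w+\e)^{-s}\,d\m\le19\Big(\int\psi\,d\m\Big)^2 .
\end{equation}
Moreover, either $w\equiv0$ in $S$, or $w^{-s_0}\in L^1_{loc}(S,\m)$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Since $\nabla\ell\in\partial\Phi(S)$, the functions $(\ell-\Phi_k)_+$ have a universal Lipschitz bound, and they are admissible for large $k$. Apply Lemma \ref{lem:cac} with $\eta=\psi$ and $0<|s|\le1/2$. Using \eqref{eq:hardy} and \eqref{eq:comp} to estimate $Y$, we get
\[
X^2\le C|s|X^2+C|s|\int\psi\xi^2\,d\m+o(1).
\]
For small $|s|$ we absorb the first term on the right. Then we apply \eqref{eq:poin} and let $k\to\infty$. Let $\pi$ be the probability measure proportional to $\psi\m$; note that $\m(S)>0$ by Lemma \ref{lem:sec}(i). If $s_0$ is small and $|s|\le s_0$, we obtain
\[
\operatorname{Var}_\pi(\xi)\le C(h)|s|\int\xi^2d\pi\le\frac1{17}\int\xi^2d\pi .
\]
This says that $\operatorname{Var}_\pi(\xi)\le\frac1{16}(\int\xi\,d\pi)^2$. By Chebyshev's inequality, $\xi\ge\frac12\int\xi\,d\pi$ on a set of $\pi$-measure at least $3/4$. The same holds for $1/\xi$, which corresponds to $-s$. The two sets intersect, so $\int\xi\,d\pi\int\xi^{-1}d\pi\le4$. Hence
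\[
\int\xi^2d\pi\int\xi^{-2}d\pi\le16\,(17/16)^2<19 ,
\]
which is \eqref{eq:cross}.

\emph{Step 2.} Let $Z=S\cap\{w=0\}$. If $\m(S\setminus Z)>0$, then letting $\e\to0$ in \eqref{eq:cross} gives $\int_S\psi w^{-s_0}d\m<\infty$.

Suppose instead that $\m(S\setminus Z)=0$. Then $Z\neq\emptyset$ and $|\partial u(S\setminus Z)|=0$. At each $z\in Z$ we have $u(z)=v(z)$ and $\partial v(z)\subset\partial u(z)$. Thus $x_u=x_v$ almost everywhere on $\partial v(Z)$, and
\[
0\ge\M_Hu(Z)-\M_Hv(Z)\ge\lambda\,|\partial u(Z)\setminus\partial v(Z)| .
\]
So almost every point of $\partial u(S)$ belongs to $\partial v(Z)$.

The set $S'=\{x\in B:u<\ell/2\}$ satisfies $Z\subset S'\subset S$, so it is an internal section of $u$. Let $x\in S'$ and $p\in\partial u(x)$. By Lemma \ref{lem:sec}(i) and (ii), $p$ is a limit of interior points of $\partial u(S')$. Hence there are $p_j\to p$ and $z_j\in Z$ with $p_j\in\partial v(z_j)$. Then
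\[
v(x)\ge v(z_j)+p_j\cdot(x-z_j)=u(z_j)+p_j\cdot(x-z_j)\ge u(x)+(p_j-p)\cdot(x-z_j),
\]
and so $w(x)=0$. It follows that $\Phi=2u=\ell$ on $\partial S'$. Since $S$ is connected, $S'=S$.
\end{proof}

\begin{Lemma}\label{lem:low}
Suppose that $w(x_0)=0$, $x_0\notin\tilde\Sigma_\Phi$ and $B_r(x_0)\Subset B$. Then there is $c'>0$ such that
\[
\m\big(B_r(x_0)\cap\{w\le\e\}\big)\ge c'\e^n\qquad\text{for all small }\e>0 .
\]
\end{Lemma}

\begin{proof}
Choose an internal section with $x_0\in\{\Phi<\ell\}\subset B_r(x_0)$. Let $\ell_0$ be twice a supporting function of $v$ at $x_0$. Then $\Phi-\ell_0\ge w\ge0$, and $\ell_0$ supports $\Phi$ at $x_0$. On the section $S_\theta=\{\Phi<\theta\ell+(1-\theta)\ell_0\}\subset B_r(x_0)$ we have $w\le\theta\sup_B(\ell-\ell_0)$. By Lemma \ref{lem:sec}(i), $\partial\Phi(S_\theta)$ contains a ball of radius $\theta(\ell-\Phi)(x_0)/(2r)$. Take $\theta$ proportional to $\e$.
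\end{proof}

\section{The Strong Maximum Principle at Strictly Convex Points}\label{s:strict}

We place the origin at a point of $B$. For $0<\rho<r$ with $B_r\Subset B$, let
\[
\omega(\rho,r)=\min\big\{\Phi(x)-\Phi(y)-p\cdot(x-y):\ |y|\le\rho,\ p\in\partial\Phi(y),\ |x|=r\big\}.
\]
All Lebesgue norms below are taken with respect to $\m$.

\begin{Lemma}\label{lem:step}
There are universal $r_*,\gamma\in(0,1/2]$ with the following property. Let $B_r\Subset B$ with $r\le r_*$. Let $T\ge2$ and
\[
0<r_0<\dots<r_N<r,\qquad 0<h_j<\omega(r_j,r_{j+1})\quad(0\le j<N).
\]
Let $s$ be allowed, with $|1-s|/|s|\ge1-\kappa^{-1/2}$. Then for every $\e>0$ the function $W=(w+\e)^s$ satisfies
\[
\|W\|_{L^\kappa(B_{r_0})}\le C\Big(|s|+\max_{j<N}\frac{T^{1-2\gamma j}}{h_j}\Big)\|W\|_{L^1(B_r)}+\frac{C\,T^{-2\gamma N}}{(r-r_N)^2}\sup_{B_r}W .
\]
\end{Lemma}

\begin{proof}
Limits of subgradients of $\Phi_k$ are subgradients of $\Phi$. So the inequalities $h_j<\omega(r_j,r_{j+1})$ also hold for the approximations when $k$ is large, and we work with these.

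\emph{Step 1: a weight.} Let $\Psi_j$ be the supremum of the tangent affine functions of $\Phi$ at the points of $\overline B_{r_j}$. Then $\Phi-\Psi_j$ is nonnegative and vanishes on $B_{r_j}$. By convexity it is at least $h_j$ on $B\setminus B_{r_{j+1}}$. Define
\[
\Theta_j=\frac{h_j}{T-1}+\min\{\Phi-\Psi_j,h_j\},\qquad\varphi_j=\log\frac{(T-1)\Theta_j}{h_j}.
\]
Thus $\varphi_j\ge0$, with $\varphi_j=0$ on $B_{r_j}$ and $\varphi_j=\log T$ outside $B_{r_{j+1}}$.

Up to a constant, $\Phi-\Theta_j$ equals $\max\{\Psi_j,\Phi-h_j\}$, which is convex. Since $U$ is positive and divergence free,
\[
\dv(U\nabla\Theta_j)\le\dv(U\nabla\Phi)=n\,\m
\]
in the sense of distributions. The left side is therefore a signed measure. It is supported in $R_j=\{r_j\le|x|\le r_{j+1}\}$, so it is at most $n\mathbf 1_{R_j}\m$. Let $\zeta$ be Lipschitz with compact support in $B$. Testing with $\zeta^2/\Theta_j$ gives
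\[
\int\zeta^2|\nabla\varphi_j|_U^2\,dx\le2\int_{R_j}|\zeta|\,|\nabla\zeta|_U|\nabla\varphi_j|_U\,dx+\frac{nT}{h_j}\int_{R_j}\zeta^2d\m .
\]
The annuli $R_j$ overlap only in null sets. By Young's inequality, $\varphi=\sum_{j<N}\varphi_j$ satisfies
\begin{equation}\label{eq:log}
\int\zeta^2|\nabla\varphi|_U^2\,dx\le4\int|\nabla\zeta|_U^2\,dx+2n\sum_{j<N}\frac T{h_j}\int_{R_j}\zeta^2d\m .
\end{equation}
The point is that the constant $4$ depends neither on $N$ nor on $T$.

\emph{Step 2: the cutoff.} Choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, $\chi=1$ on $B_{r_N}$ and $|\nabla\chi|\le2/(r-r_N)$. The functions $\eta=\chi e^{-\gamma\varphi}$ form an admissible sequence. We have $\eta\le T^{-\gamma j}\chi$ on $R_j$, and $e^{-\gamma\varphi}=T^{-\gamma N}$ wherever $\nabla\chi\ne0$.

Let $\xi,X,Y$ be as in Lemma \ref{lem:cac}, so that $\xi^2=W$. From \eqref{eq:log} with $\zeta=\eta\xi$, together with \eqref{eq:comp} and \eqref{eq:mass}, we obtain
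\[
Y^2\le C\gamma^2(X^2+Y^2)+C\max_{j<N}\frac{T^{1-2\gamma j}}{h_j}\int\chi^2W\,d\m+\frac{C\,T^{-2\gamma N}}{(r-r_N)^2}\sup_{B_r}W ,
\]
with $C$ independent of $\gamma$. If $r_*$ is small, \eqref{eq:cac} gives
\[
X^2\le CY^2+C|s|\int\chi^2W\,d\m+o(1).
\]
Fix $\gamma$ so small that the term $C\gamma^2(X^2+Y^2)$ can be absorbed. This bounds $X^2+Y^2$. Apply \eqref{eq:sob} to $\eta\xi$, which equals $\xi$ on $B_{r_0}$, and let $k\to\infty$. The integral over the open ball $B_{r_0}$ is lower semicontinuous in this limit, and $\int\chi^2W\,d\m$ converges. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_0=0\in B$, so that $0\notin\Sigma_\Phi$. For each small $r>0$ there is $\rho\in(0,r)$ with $\omega(\rho,r)>0$. Indeed, otherwise compactness gives $p\in\partial\Phi(0)$ and $|x|=r$ with $\Phi(x)=\Phi(0)+p\cdot x$, and then $\Phi$ is affine on $[0,x]$.

Suppose that $w$ does not vanish identically near $0$. Call $q>0$ \emph{good} if for every $\delta>0$ there is $r>0$ such that
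\begin{equation}\label{eq:good}
\int_{B_r}(w+\e)^{-q}\,d\m=O(\e^{-\delta})\qquad\text{as }\e\to0 .
\end{equation}
By Lemma \ref{lem:sec}(iii) and Proposition \ref{prop:dich}, some $q>0$ is good.

We claim that if $q$ is good, so is $\kappa q$. Given $\delta>0$, take a small $r\le r_*$ for which \eqref{eq:good} holds, and fix $N$ with $2\gamma N\delta\ge q$. Starting from $r_N=r/2$, choose $r_{N-1},\dots,r_0$ in turn so that $\omega(r_j,r_{j+1})>0$, and let $h_j=\omega(r_j,r_{j+1})/2$. These choices do not depend on $\e$. Lemma \ref{lem:step}, with $s=-q$ and $T=\e^{-\delta}$, gives
\[
\Big(\int_{B_{r_0}}(w+\e)^{-\kappa q}\,d\m\Big)^{1/\kappa}=O(\e^{-2\delta})+O(\e^{2\gamma N\delta-q})=O(\e^{-2\delta}).
\]
Since $\delta$ is arbitrary, the claim follows.

Hence some $q>n+1$ is good, and \eqref{eq:good} holds for this $q$ with $\delta=1$ and some $r$. By Lemma \ref{lem:low}, the same integral is at least $2^{-q}c'\e^{n-q}$. This is a contradiction for small $\e$.
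\end{proof}

For the global statement we use a theorem of Mooney \cite[Theorem 1.1]{Mo}: \emph{if $\Phi$ is convex and $\M\Phi\ge c_B\,dx$ in a ball, with $c_B>0$, then at every point outside a set of zero $\mathcal H^{n-1}$ measure some supporting function touches $\Phi$ at that point only.}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $O$ be the interior of $\{u=v\}$. By Theorem \ref{thm:main} it is enough to show that $O\neq\emptyset$ implies $u\equiv v$.

Let $\Omega'$ be the union of the internal sections of $\Phi$, over all balls $B\Subset\Omega$ of radius at most $1$. Since $\m\ge\M v$, Mooney's theorem shows that the relatively closed set $\Omega\setminus\Omega'$ has zero $\mathcal H^{n-1}$ measure. So $\Omega'$ is connected and dense in $\Omega$.

If an internal section $S$ meets $O$, then $\m(S\cap O)>0$, and Proposition \ref{prop:dich} forces $S\subset O$. Thus $O\cap\Omega'$ is nonempty, open and closed in $\Omega'$. Hence $u=v$ on $\Omega'$, and by continuity on $\Omega$.
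\end{proof}

\section{The Strong Maximum Principle at Extreme Points}\label{s:ext}

At an extreme point $\omega(\rho,r)$ may vanish for all $\rho$, so Lemma \ref{lem:step} cannot be used. We use powers of $(\ell-\Phi)_+$ as cutoffs instead. The constants now matter. For negative $s$ the coefficient on the left of \eqref{eq:cac} exceeds $1$, and the continuity of $H$ lets us bring the constant $4$ in \eqref{eq:hardy} close to $1$.

\begin{proof}[Proof of Theorem \ref{thm:extreme}]
Let $w(0)=0$ and $0\in B\setminus\tilde\Sigma_\Phi$. We show that $w\equiv0$ near $0$. The global statement then follows as in the proof of Corollary \ref{cor:global}.

Put $\delta=1/(4n)$, and fix an integer $m\ge2$ with
\[
\frac{1+\delta}{1-\frac1{2m}}\le1+\frac1{2n}.
\]
Since $H$ is continuous, there is a smooth positive function $g$ such that, for all small $r$,
\[
g(p)\le H(x,z,p)\le(1+\delta)^2g(p)\qquad\text{if }|x|\le r,\ |z-u(0)|\le2Lr,\ |p|\le L+1 .
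\]
For large $k$, the matrix $A_0=\int_0^1g(\nabla u_t)U_t\,dt$ then satisfies $A_0\le A\le(1+\delta)^2A_0$ in $B_r$. Choose an internal section with $0\in S=\{\Phi<\ell\}\subset B_r$. Below, $C'$ may also depend on $g$.

Let $b>0$, $\psi=\ell-b-\Phi$ and $\eta=\psi_+^m$. For $0<q\le n$ let
\[
\xi=(w+\e)^{-q/2},\qquad J=\int\psi_+^{2m-1}\xi^2\,d\m .
\]
Let $X,Y$ be as in Lemma \ref{lem:cac}, and let $X_0,Y_0$ be the same quantities with $A_0$ in place of $A$. Since $U_t$ is divergence free and $U_t\le U$,
\[
-\dv(A_0\nabla\psi)=\int_0^1\Big[g(\nabla u_t)\tr(U_tD^2\Phi)-\det D^2u_t\,\nabla g(\nabla u_t)\cdot\nabla\psi\Big]dt\le C'\det D^2\Phi .
\]
Testing with $\frac m2\psi_+^{2m-1}\xi^2$ gives $(1-\frac1{2m})Y_0^2\le X_0Y_0+C'J$. As $X_0\le X$ and $Y\le(1+\delta)Y_0$, it follows that
\[
Y\le\Big(1+\frac1{2n}\Big)X+C'J^{1/2}.
\]
On the other hand, \eqref{eq:cac} with $s=-q$ gives
\[
\Big(1+\frac1n\Big)X^2\le XY+CrX(X+Y)+C'J+o(1).
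\]
We take $r$ so small that $3Cr\le1/(4n)$. The last two inequalities then imply $X^2+Y^2\le C'J+o(1)$. Apply \eqref{eq:sob} to $\eta\xi$ and let $k\to\infty$:
\[
\Big(\int\psi_+^{2m\kappa}(w+\e)^{-\kappa q}\,d\m\Big)^{1/\kappa}\le C'\int\psi_+^{2m-1}(w+\e)^{-q}\,d\m .
\]
Now let $\e\to0$. Since $b>0$ is arbitrary, we have shown that for $0<q\le n$,
\[
w^{-q}\in L^1_{loc}(S,\m)\quad\Longrightarrow\quad w^{-\kappa q}\in L^1_{loc}(S,\m).
\]

If $w\not\equiv0$ in $S$, then Proposition \ref{prop:dich} and finitely many such steps give $w^{-q}\in L^1_{loc}(S,\m)$ for some $q>n$. Hence $\m(B_\rho\cap\{w\le\e\})=O(\e^q)$ for small $\rho$. This contradicts Lemma \ref{lem:low}.
\end{proof}

\section{The Harnack Inequality}\label{s:har}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Here constants may also depend on $a$ and $\beta$. Take $B=B_1$ and $x_0\in\overline B_{1/2}$. Let $h=4^{-\beta}a$, and let $\ell-h$ be a supporting function of $\Phi$ at $x_0$. By \eqref{eq:modulus}, the section $\{\Phi<\ell\}$ lies in $B_{1/4}(x_0)$. Moreover $\ell-\Phi\ge h/2$ on $B_{2\varrho}(x_0)$, where $\varrho=\min\{r_*/2,\,h/(16L)\}$.

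Let $s_0$ be given by Proposition \ref{prop:dich}, and fix an integer $i_0\ge0$ with $s_1=\kappa^{-i_0-1/2}\le s_0$. By \eqref{eq:cross} and \eqref{eq:mass},
\begin{equation}\label{eq:h1}
\int_{B_{2\varrho}(x_0)}(w+\e)^{s_1}d\m\cdot\int_{B_{2\varrho}(x_0)}(w+\e)^{-s_1}d\m\le C .
\end{equation}

Each exponent $s=\pm s_1\kappa^i$, $i\ge0$, is allowed and satisfies $|1-s|/|s|\ge1-\kappa^{-1/2}$. For $\varrho\le\rho<r\le2\varrho$, apply Lemma \ref{lem:step} at $x_0$ with
\[
r_j=\rho+\tfrac12(r-\rho)(1-2^{-j}),\qquad h_j=\tfrac a2(r_{j+1}-r_j)^\beta,\qquad T^{2\gamma}=2^\beta .
\]
Then $T^{1-2\gamma j}/h_j\le C(r-\rho)^{-\beta}$ for all $j$. Letting $N\to\infty$, we obtain
\[
\|(w+\e)^s\|_{L^\kappa(B_\rho(x_0))}\le\frac{C(1+|s|)}{(r-\rho)^\beta}\,\|(w+\e)^s\|_{L^1(B_r(x_0))}.
\]
Iterate this with $s=\pm s_1\kappa^i$ and the radii $\varrho(1+2^{-i})$. The product of the constants converges, since $\sum i\kappa^{-i}<\infty$. This gives
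\[
\|(w+\e)^{\pm s_1}\|_{L^\infty(B_\varrho(x_0))}\le C\int_{B_{2\varrho}(x_0)}(w+\e)^{\pm s_1}d\m .
\]
By Lemma \ref{lem:sec}(i) and (iii), $\m$ charges every open subset of $B$, so the left side is the supremum. Multiply the two inequalities, use \eqref{eq:h1} and let $\e\to0$. We get $\sup_{B_\varrho(x_0)}w\le C\inf_{B_\varrho(x_0)}w$. A chain of such balls completes the proof.
\end{proof}

\appendix
\section{Examples}\label{s:ex}

Both examples are planar, with $H=g(p)$. They extend to $\R^n$ by adding $x_3^2+\dots+x_n^2$ to $u$ and $v$. We write $u=v+w$. The part of
\begin{equation}\label{eq:ratio}
\log\frac{g(\nabla u)\det D^2u}{g(\nabla v)\det D^2v}
\end{equation}
that is linear in $w$ is
\[
\mathcal Lw=v^{ij}w_{ij}+v^{ij}\,\partial_i\big[\log g(\nabla v)\big]\,w_j,\qquad(v^{ij})=(D^2v)^{-1}.
\]

\begin{Example}\label{ex:extreme}
Let $v=(|x|-x_2)^6$, which is convex and vanishes exactly on the ray $\mathcal R=\{x_1=0,\ x_2\ge0\}$. \emph{There are a Borel function $g$, bounded between positive constants, and a convex function $u$ near $0$, such that $\M_gu\le\M_gv$, $u=v$ on $\mathcal R$ and $u>v$ elsewhere.} The origin is an extreme point of both functions, so Theorem \ref{thm:extreme} needs the continuity of $H$.

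\emph{Coordinates.} Off $\mathcal R$, write $x=r(\sin\theta,\cos\theta)$ with $0<\theta<2\pi$, and set
\[
\sigma=\log(|x|-x_2),\qquad\tau=\log\tan(\theta/4).
\]
Then $v=e^{6\sigma}$ and $2r=e^\sigma\cosh^2\tau$. Direct computation gives, as quadratic forms,
\begin{equation}\label{eq:forms}
D^2\sigma=2\,d\tau^2-d\sigma^2,\quad D^2\tau=-2\,d\sigma\,d\tau-3\tanh\tau\,d\tau^2,\quad D^2v=6v\,(5\,d\sigma^2+2\,d\tau^2).
\end{equation}
The gradient $p=\nabla v=-12e^{5\sigma}\sech\tau\,(\tanh\tau,\sech\tau)$ maps $\R^2\setminus\mathcal R$ diffeomorphically onto $\{p_2<0\}$, and
\begin{equation}\label{eq:inv}
\sinh\tau=p_1/p_2,\qquad e^{5\sigma}=|p|^2/(12|p_2|).
\end{equation}
Put $t=\sigma-\tau$ and $y=5\sigma+2\tau$. For the form $6v\,v^{ij}$, the differentials $dt$ and $dy$ are orthogonal, with squared lengths $7/10$ and $7$.

\emph{Construction.} Let $z(t)=15+c_0\cos t$, where $c_0\in(0,15)$ is given by $(225-c_0^2)^{1/2}=1/760$. The mean of $1/z$ is $760$, so $\frac1{40z}-z-4$ has mean zero. Hence
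\[
b(t)=\frac1{z(t)}\exp\int_0^t\Big(\frac1{40z}-z-4\Big)
\]
is smooth, positive and periodic. It satisfies $z'+z^2+zb'/b=\frac1{40}-4z$. Define $g$ on $\{p_2<0\}$ by $g(\nabla v)=b(t)$, and let $g=1$ elsewhere. Define
\[
w=\exp\Big(-\frac y{14}+\int_0^tz\Big)\quad\text{off }\mathcal R,\qquad w=0\quad\text{on }\mathcal R.
\]
By \eqref{eq:forms},
\[
\frac{6v\,\mathcal Lw}{w}=\frac7{10}\Big(\frac1{40}-4z\Big)+\frac1{28}+\Big(\frac45+\frac32\tanh\tau\Big)z-\frac{4-3\tanh\tau}{14}\le\frac7{400}-\frac1{28}<-\frac1{60}.
\]

\emph{Verification.} For $r<1/2$ we have $\sigma<0$ and $|\tau|\le-\sigma/2+\log2$. Therefore
\[
\log w=15t-y/14+O(1)\le7\sigma+O(1),
\]
and so $w/v\le Cr$. By \eqref{eq:forms}, $\pm D^2w\le C(w/v)D^2v$. Moreover $|\partial_1\tau|\le|\nabla\sigma|$, $|\partial_2\tau|\le|\partial_2\sigma|$ and $\nabla\sigma=p/(6v)$, so that
\[
|w_1|\le C(w/v)\,|p|,\qquad|w_2|\le C(w/v)\,|p_2| .
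\]
Thus, in a small disc about $0$, $u$ is $C^1$ and $D^2u>0$ off $\mathcal R$. So $u$ is convex there.

By \eqref{eq:inv}, $|\partial_1^i\partial_2^j\log g|\le C|p|^{-i}|p_2|^{-j}$ on $\{p_2<0\}$ for $i+j\le2$. Taylor's formula now shows that \eqref{eq:ratio} is at most
\[
-\frac{w}{360\,v}+C\Big(\frac wv\Big)^2,
\]
which is negative for small $r$. Since $\nabla u=0$ on $\mathcal R$, the ray carries no mass. Hence $\M_gu\le\M_gv$ near $0$.
\end{Example}

\begin{Example}\label{ex:deg}
Let $v=|x|^2/2$. \emph{Near $0$ there are a continuous function $g$, with $c|p_2|^5\le g\le C|p_2|$, and a smooth uniformly convex function $u$, such that $\M_gu\le\M_gv$, $u=v$ for $x_2\le0$ and $u>v$ for $x_2>0$.}

For $0<t\le1$ let $F(t)=3\log t-\sin(1/t)$, and let $z(t)$ be the positive root of
\[
\frac1{2z}-z=F'(t)=\frac3t+\frac{\cos(1/t)}{t^2}.
\]
Then $ct^2\le z\le Ct^{-2}$. Since $z\ge\max\{-F',0\}$, we also have $\int_t^1z\ge c/t-C$. Put $b=e^F/z$, $b(0)=0$, and
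\[
g(p)=e^{2p_1}b(|p_2|),\qquad w=\exp\Big(-x_1-\int_{x_2}^1z\Big)\ \text{ for }x_2>0,\qquad w=0\ \text{ for }x_2\le0 .
\]
The bounds on $g$ follow from those on $z$. Every derivative of $z$ and of $\log b$ is bounded by a power of $1/t$, while $w\le Ce^{-c/x_2}$. So $w$ is smooth, and $u=v+w$ is uniformly convex near $0$. For $x_2>0$,
\[
\mathcal Lw=\big(-1+z'+z^2+zb'/b\big)w=\big(-1+z(F'+z)\big)w=-\frac w2 .
\]
Hence \eqref{eq:ratio} equals $-w/2+O(x_2^{-C}w^2)$, which is negative for small $x_2>0$. Thus the lower bound on $H$ in \eqref{eq:H} cannot be dropped.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AB} S. Andres and M. T. Barlow, Energy inequalities for cutoff functions and some applications, \emph{J. Reine Angew. Math.} 699 (2015), 183--215.

\bibitem{Ba} I. J. Bakelman, \emph{Convex Analysis and Nonlinear Geometric Elliptic Equations}, Springer, 1994.

\bibitem{C} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 44 (1991), 965--969.

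\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge-Amp\`ere equation, \emph{Amer. J. Math.} 119 (1997), 423--465.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, Global H\"older estimates for linearized Monge-Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization, arXiv:2610.02071.

\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{JT} H. Jian and X. Tu, Strong maximum principle for generalized solutions to equations of the Monge-Amp\`ere type, arXiv:2404.00609. Statement numbers refer to the version of April 2024.

\bibitem{JTX} T. Jin, X. Tu and J. Xiong, On the singular set of the free boundary for a Monge-Amp\`ere obstacle problem, arXiv:2506.08387.

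\bibitem{K} B. Klartag, Poincar\'e inequalities and moment maps, \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013), 1--41.

\bibitem{Lo} G. Loeper, On the regularity of the polar factorization for time dependent maps, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 343--374.

\bibitem{Lu} X. Lu, Unique continuation and its failure for the Monge-Amp\`ere equation, arXiv:2611.30834.

\bibitem{Ma1} D. Maldonado, Harnack's inequality for solutions to the linearized Monge-Amp\`ere equation under minimal geometric assumptions, arXiv:1110.5263.

\bibitem{Ma2} D. Maldonado, The Monge-Amp\`ere quasi-metric structure admits a Sobolev inequality, \emph{Math. Res. Lett.} 20 (2013), 527--536.

\bibitem{Ma3} D. Maldonado, On the $W^{2,1+\varepsilon}$-estimates for the Monge-Amp\`ere equation and related real analysis, \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{Mo} C. Mooney, Partial regularity for singular solutions to the Monge-Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 68 (2015), 1066--1084.

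\bibitem{Mos} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{TW} G. Tian and X.-J. Wang, A class of Sobolev type inequalities, \emph{Methods Appl. Anal.} 15 (2008), 263--276.

\end{thebibliography}

\end{document}
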